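# Chaos at Every Anisotropy and an Exact Plateau in the Three-Spin Cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of three classical spins with single-axis anisotropic exchange have suggested that the cluster is nonintegrable whenever the anisotropy $\sigma$ is nonzero. They have also found an energy interval on which its density of states appears to be flat. We prove both statements. For every real $\sigma\neq0$ the motion at zero magnetization has a transverse homoclinic orbit, positive topological entropy, and no further analytic integral. For $-3/2<\sigma<2/3$ the density of states is exactly constant on an explicit interval, and we compute its value. The plateau comes from a polynomial property of three-step random flights. The chaos comes from the scattering of transverse spin waves along separatrices that lie in invariant manifolds. Two appendices construct the required horseshoes.

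## I. Introduction

We study three unit spins $\mathbf S_i=(x_i,y_i,z_i)$ with the Hamiltonian

$$H=\sum_{i<j}\left(\mathbf S_i\cdot\mathbf S_j-\sigma z_iz_j\right).\tag{1.1}$$

The magnetization $M=\sum z_i$ is conserved, and we take $M=0$ unless stated otherwise. Removing the rotation about the $z$ axis leaves a *reduced system* with two degrees of freedom.

Nakamura, Nakahara and Bishop introduced this model to study quantum chaos [1]. Houle and Henley found its invariant manifolds, spin waves and short periodic orbits, and mapped its chaotic regions [2]. They describe it as nonintegrable for all $\sigma\ne0$, on numerical evidence. Houle, Zhang and Henley observed that the density of states $\rho(E)$ is constant, to numerical precision, between $E_p=\frac34\sigma-\frac32$ and $-1$ [3]. They could derive this only for $\sigma=0$, and it remains unexplained in [2]. Later exact work on the dynamics and density of states of spin triangles treats isotropic exchange, which is integrable [4]. To our knowledge, neither observation has been proved for any $\sigma\neq0$.

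To state our results, let $E_-=-\frac32+\frac34\max(\sigma,0)$. Let $E_+=-1$ for $\sigma\ge-\frac13$. For $-\frac32<\sigma<-\frac13$, let $E_+=1+\tau+1/\tau$, where $\tau\in(-1,-\frac12)$ solves $3\sigma=4+\tau+4/\tau$.

**Theorem 1.** *For $-\frac32<\sigma<\frac23$, the density of states of the reduced system is constant on $E_-<E<E_+$. Its value $\rho_0(\sigma)$ is analytic in $\sigma$, and for $|\sigma|<1$*

$$\rho_0=8\pi^2\sum_{k\ge0}(-\sigma)^kq_k=8\pi^2\left(1+\frac{\sigma}{5}+\frac{2\sigma^2}{35}+\frac{94\sigma^3}{5005}+\cdots\right),\tag{1.2}$$

$$q_k=\frac1{k!}\sum_{a_1+a_2+a_3=k}\ \int_0^1(1-u^2)^k\prod_{i=1}^3\left(\tfrac12\right)_{a_i}P_{2a_i}(u)\,du .\tag{1.3}$$

*Here $P_n$ is the Legendre polynomial and $(\cdot)_a$ is the rising factorial. For $0<\sigma<\frac23$, the slope of $\rho$ jumps at both ends of the interval.*

**Theorem 2.** *For every real $\sigma\ne0$ there is an interval of energies on which the reduced system has a hyperbolic periodic orbit with a transverse homoclinic orbit, and hence a horseshoe. Every real-analytic integral of the reduced system is functionally dependent on $H$. Every real-analytic integral of (1.1) that commutes with $M$ is functionally dependent on $H$ and $M$.*

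Section II sets up the reduced system. Section III lists all its fixed points and derives the equations for waves transverse to the invariant manifolds. Section IV proves Theorem 1, and Section V proves Theorem 2. Section VI extends the second result to lattices.

## II. Reduced phase space

Write $\mathbf S=\sum\mathbf S_i$ and $U=\sum z_i^2$. At $M=0$ the vector $\mathbf S$ is horizontal, and

$$K\equiv2H+3=|\mathbf S|^2+\sigma U,\qquad \dot{\mathbf S}_i=(\mathbf S+\sigma z_i\mathbf e_z)\times\mathbf S_i .\tag{2.1}$$

We denote the value of $K$ by $\varepsilon=2E+3$.

Rotations about the $z$ axis act freely when $|M|<1$. The reduced phase space is therefore a compact analytic symplectic four-manifold. With the normalization given by the Liouville integral of [2],

$$\rho(E)=32\pi^2\,\langle\delta(M)\,\delta(E-H)\rangle ,\tag{2.2}$$

where the brackets average over three independent uniform spins. The total volume is $12\pi^2$.

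Three canonical symmetries will be used: the cyclic permutation $\mathbf T$ of the spins, the exchange $\mathbf E$ of spins 2 and 3, and the half-turn $\mathbf R$ of all spins about the $x$ axis.

## III. Fixed points, invariant manifolds and transverse waves

Section III A finds every critical energy. Sections III B and III C linearize the motion about the two kinds of invariant manifold identified in [2].

### A. Fixed points

At a fixed point of the reduced system there is a multiplier $\nu$ such that each $\mathbf S_i$ is parallel to $\mathbf S+(\sigma z_i-\nu)\mathbf e_z$. Take $\sigma\ne0$.

Suppose first that $\mathbf S=0$. Then each spin is at a pole or has $\sigma z_i=\nu$. This gives the two *antiferromagnetic* points, with $\varepsilon=0$, and six *polar* points, with $\varepsilon=3\sigma/2$. At a polar point one spin is vertical and the other two are at $120^\circ$ to it.

Now suppose that $\mathbf S=X\mathbf e_x\neq0$. Then $y_i=0$, $x_i\ne0$, and

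$$z_i(\sigma x_i-X)=\nu x_i .\tag{3.1}$$

In terms of $t_i=x_i+iz_i$, this says that each $t_i$ is a root of

$$\sigma t^4-2(X+i\nu)t^3+2(X-i\nu)t-\sigma .$$

If the three $t_i$ are distinct, the fourth root is $t_4=-1/(t_1t_2t_3)$. Since $|t_i|=1$ and $t_1+t_2+t_3=X$ is real, the vanishing of the $t^2$ coefficient reads $X(t_4-1/t_4)=0$. So $t_4=\pm1$, which forces $\nu=0$. Thus either $\nu=0$ or two spins coincide.

If $\nu=0$, each spin has $z_i=0$ or $x_i=X/\sigma$. This gives three *antiparallel* points ($\varepsilon=1$), the *ferromagnetic* point ($\varepsilon=9$) and, when $|2-\sigma|>1$, the *coalescence* points

$$\mathbf S_1=\mathbf e_x,\quad x_2=x_3=x_c=-\frac1{2-\sigma},\quad z_2=-z_3,\quad \varepsilon_c=\frac{\sigma(3-2\sigma)}{2-\sigma},$$

together with their permutations.

If $\nu\ne0$ and $\mathbf S_2=\mathbf S_3$, then $z_1=-2z_2\neq0$, so $\tau=x_1/x_2$ has $0<|\tau|<1$. Equation (3.1) gives

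$$3\sigma=4+\tau+4/\tau,\qquad \varepsilon=X\sum_i x_i^{-1}=5+2\tau+2/\tau .$$

These points exist only for $\sigma<-\frac13$ or $\sigma>3$.

At $\sigma=0$ the critical values of $K$ are $0$, $1$ and $9$. For $\sigma<\frac23$ we have $\varepsilon_c\le\max(0,3\sigma/2)$. The list therefore shows that the connected open region

$$\Lambda=\{(\sigma,E):-\tfrac32<\sigma<\tfrac23,\ E_-<E<E_+\}$$

contains no critical energy.

### B. The stationary-spin manifold

The symmetry $\mathbf{RE}$ fixes the sphere $\mathbf S_1=\mathbf e_x$, $\mathbf S_2=(x,y,z)$, $\mathbf S_3=(x,-y,-z)$. On it, with $X=1+2x$,

$$\dot x=-\sigma yz,\qquad\dot y=(\sigma x-X)z,\qquad\dot z=Xy,$$

$$\sigma z^2=\tfrac12(\varepsilon-X^2),\qquad \sigma y^2=\sigma(1-x^2)-\sigma z^2 .\tag{3.2}$$

Transverse variations are odd under $\mathbf{RE}$. They have the form

$$\delta\mathbf S_1=(0,a,b),\quad\delta\mathbf S_2=(\xi,\eta,-b/2),\quad\delta\mathbf S_3=(-\xi,\eta,-b/2),$$

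with $x\xi+y\eta=zb/2$. Putting $u=a+2\eta$ and linearizing (2.1) gives

$$\dot a=(\sigma-X)b,\qquad\dot b=Xa-u,\qquad\dot u=\sigma[(1-x)b+2z\xi].$$

Hence $\ddot b=(3\sigma x-X^2)b-2\sigma z(\xi+ya)$. The constraint can be written as $2x(\xi+ya)=zb+y\dot b$, so

$$\ddot b-\frac{\dot x}{x}\,\dot b+Qb=0,\qquad Q=X^2-3\sigma x+\frac{\sigma z^2}{x}.\tag{3.3}$$

The function $b(t)$ determines the variation up to a rotation about the $z$ axis. The variational equations have polynomial coefficients, so all solutions of (3.3) are holomorphic at real or complex times where $x=0$.

Substituting $b=z$ in the left side of (3.3) gives the identity

$$\ddot z-\frac{\dot x}{x}\,\dot z+Qz=\frac{\sigma(1-x)^2X}{x}\,z .\tag{3.4}$$

We also need the equation for a product $f$ of two solutions. In the time $\theta=\int x\,dt$, Eq. (3.3) is $b_{\theta\theta}+Vb=0$ with $V=Q/x^2$. Thus $f_{\theta\theta\theta}+4Vf_\theta+2V_\theta f=0$. With $G=\dot x^2/x^2$, and primes denoting $d/dx$, this becomes

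$$Gf'''+\tfrac32G'f''+\left(\tfrac12G''+4V\right)f'+2V'f=0 .\tag{3.5}$$

At large $x$ we have $G\sim-2(2-\sigma)x^2$ and $V\to4$. For $\sigma\ne2$, infinity is therefore a regular singular point, where $f$ has exponents $0$ and $\pm\kappa$ with

$$\kappa^2=8/(2-\sigma).\tag{3.6}$$

### C. The counterbalanced manifold

The symmetry $\mathbf E$ fixes the surface $\mathbf S_2=\mathbf S_3$. On it put $\zeta=z_2$, $c=\mathbf S\cdot\mathbf S_2$ and $\mathbf J=\mathbf e_z\times\mathbf S$. The condition $|\mathbf S-2\mathbf S_2|=1$ gives $|\mathbf S|^2=4c-3$, so $c>0$. Since $\dot\zeta=\mathbf S_2\cdot\mathbf J$,

$$4c=\varepsilon+3-6\sigma\zeta^2,\qquad\dot\zeta^2=(4c-3)(1-\zeta^2)-c^2,$$

$$\ddot\zeta=\zeta\,[3\sigma c-4c+3-6\sigma(1-\zeta^2)].\tag{3.7}$$

A transverse variation is $\delta\mathbf S_2=-\delta\mathbf S_3=\mathbf w$. With $b=w_z$, it obeys

$$\dot{\mathbf w}=(\mathbf S+\sigma\zeta\mathbf e_z)\times\mathbf w+\sigma b\,\mathbf e_z\times\mathbf S_2 .$$

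Thus $\dot b=\mathbf w\cdot\mathbf J$. Using $\dot{\mathbf S}=2\sigma\zeta\,\mathbf e_z\times(3\mathbf S_2-\mathbf S)$, we find

$$\ddot b=(6\sigma\zeta^2+\sigma c-|\mathbf S|^2)\,b+3\sigma\zeta\,\mathbf w\cdot\mathbf S .$$

The constraint $\mathbf w\cdot\mathbf S_2=0$ reads $c\,\mathbf w\cdot\mathbf S+\dot\zeta\dot b+|\mathbf S|^2\zeta b=0$. Eliminating $\mathbf w\cdot\mathbf S$ gives

$$\ddot b-\frac{\dot c}{c}\,\dot b+\tilde Qb=0,\qquad\tilde Q=\varepsilon-\sigma c-\frac{9\sigma\zeta^2}{c}.\tag{3.8}$$

By (3.7), the counterpart of (3.4) is

$$\ddot\zeta-\frac{\dot c}{c}\,\dot\zeta+\tilde Q\zeta=-\frac{\sigma(3-c)^2}{c}\,\zeta .\tag{3.9}$$

## IV. The classical density of states

We expand $\rho$ in powers of $\sigma$. Section IV A computes the averages that appear, Section IV B shows that every order is independent of energy, and Section IV C treats the edges of the plateau.

### A. Weighted random flights

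It is a classical fact that the sum of three random unit vectors has constant density inside the unit ball. This is also an instance of Duistermaat–Heckman polynomiality [5]. We need a weighted version.

**Lemma.** *Let $d=n_1+n_2+n_3$. For $|\mathbf r|<1$, the function $F(\mathbf r)=\langle z_1^{n_1}z_2^{n_2}z_3^{n_3}\,\delta^3(\mathbf r-\mathbf S)\rangle$ is a polynomial of degree at most $d$. Its part of degree $d$ is*

$$\frac1{8\pi}\left\langle\frac{(\boldsymbol\Omega\cdot\mathbf r)^d}{d!}\prod_in_i!\,P_{n_i}(\Omega_z)\right\rangle_{\Omega},\tag{4.1}$$

*where $\boldsymbol\Omega$ is averaged over the unit sphere.*

*Proof.* The total spin is a submersion away from collinear states, so $F$ is smooth in the open ball.

Expand $z^n=\frac{n!}{(2n-1)!!}P_n(z)+\cdots$ in Legendre polynomials, and use $\langle P_l(z_1)e^{ik\boldsymbol\Omega\cdot\mathbf S_1}\rangle=i^lj_l(k)P_l(\Omega_z)$. The elementary form of the spherical Bessel functions gives

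$$\varphi_n\equiv\langle z_1^ne^{ik\boldsymbol\Omega\cdot\mathbf S_1}\rangle=e^{ik}p_n^++e^{-ik}p_n^- .$$

Here $p_n^\pm$ are polynomials in $1/k$ without constant term, with highest terms

$$\pm\frac{i^n\,n!\,P_n(\Omega_z)}{2i\,k^{n+1}} .$$

Fourier inversion gives

$$F(\mathbf r)=\frac1{4\pi^2}\left\langle\int_{-\infty}^\infty k^2e^{-ik\boldsymbol\Omega\cdot\mathbf r}\varphi_{n_1}\varphi_{n_2}\varphi_{n_3}\,dk\right\rangle_\Omega .$$

The integrand is entire, so we may pass the contour below $k=0$ and expand the product into eight terms. Each term is $O(1/k)$ times an exponential of frequency $\pm1\pm1\pm1-\boldsymbol\Omega\cdot\mathbf r$. For $|\mathbf r|<1$ no frequency vanishes. The integrals therefore converge, uniformly in $\boldsymbol\Omega$ and locally uniformly in $\mathbf r$.

By Jordan's lemma only the four terms of positive frequency contribute. Each contributes its residue at a pole of order at most $d+1$, which is a polynomial in $\boldsymbol\Omega\cdot\mathbf r$ of degree at most $d$. In the top coefficient, the signs of these four terms add to $1-3=-2$. The overall factor is $(4\pi^2)^{-1}\,2\pi i\,(-2)/(2i)^3=1/(8\pi)$, which gives (4.1). ∎

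Let $F_k(\varepsilon)=\langle U^k\delta^3(\mathbf r-\mathbf S)\rangle$, where $\mathbf r$ is horizontal and $|\mathbf r|^2=\varepsilon<1$. By the lemma and axial symmetry, $F_k$ is a polynomial in $\varepsilon$ of degree at most $k$.

The azimuthal average of $(\boldsymbol\Omega\cdot\mathbf r)^{2k}/(2k)!$ is $\varepsilon^k(1-\Omega_z^2)^k/(4^kk!^2)$. Expand $U^k$ by the multinomial theorem and use $(2a)!/(4^aa!)=(\frac12)_a$. The result is

$$F_k(\varepsilon)=\frac{q_k}{8\pi}\,\varepsilon^k+\text{lower powers of }\varepsilon,\tag{4.2}$$

with $q_k$ given by (1.3).

### B. The plateau

The function $\rho$ is the integral of an analytic form over a compact level set of an analytic function. It is therefore jointly analytic in $(\sigma,E)$ on the region $\Lambda$ of regular values. By (2.1) and (2.2),

$$\rho=64\pi^2\langle\delta(M)\,\delta(\varepsilon-|\mathbf S|^2-\sigma U)\rangle .$$

Differentiating at $\sigma=0$, for $0<\varepsilon<1$, gives

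$$\left.\frac{\partial^k\rho}{\partial\sigma^k}\right|_{\sigma=0}=64\pi^3\left(-\frac{d}{d\varepsilon}\right)^kF_k(\varepsilon)=8\pi^2(-1)^kk!\,q_k .$$

None of these derivatives depends on the energy. So $\partial\rho/\partial E$ vanishes near the segment $\sigma=0$ of $\Lambda$. Since $\Lambda$ is connected, it vanishes throughout $\Lambda$.

The bounds $|P_n|\le1$ and $a_1!a_2!a_3!\le k!$ give

$$|q_k|\le\sum_{a_1+a_2+a_3=k}\prod_i\frac{(\frac12)_{a_i}}{a_i!}=\frac{(\frac32)_k}{k!}.$$

Hence the series (1.2) converges for $|\sigma|<1$. Evaluating (1.3) gives $q_0=1$, $q_1=-\frac15$, $q_2=\frac2{35}$ and $q_3=-\frac{94}{5005}$.

### C. The edges of the plateau

Let $0<\sigma<\frac23$. Consider a nondegenerate critical point of index two, whose Hessian has determinant $\Delta$ in canonical coordinates. By the Morse lemma, it makes $d\rho/dE$ jump by $-4\pi^2/\sqrt\Delta$.

Each of the three antiparallel points is a maximum of $H$ on its stationary-spin manifold and a minimum on its counterbalanced manifold. Equations (3.3) and (3.8) give the squared frequencies $1+3\sigma$ and $1-\sigma$. Their product is $\Delta$.

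Near a polar point use the canonical pairs $(x_1,y_1)$ and $(\psi,\zeta)$. Here $\psi$ is the deviation of the relative longitude of spins 2 and 3 from $\pi$, and $\zeta=(z_2-z_3)/2$. The quadratic part of $H$ is

$$\tfrac12\left(x_1+\tfrac{2}{\sqrt3}\zeta\right)^2+\tfrac12\left(y_1+\tfrac{\sqrt3}{2}\psi\right)^2+\sigma\zeta^2-\tfrac34\sigma(x_1^2+y_1^2).$$

Its two blocks have determinants $-3\sigma^2$ and $-9\sigma/8$. So the index is two and $\Delta=(3\sigma/2)^3$.

Summing over the critical points gives

$$\rho'(E_p-0)=\frac{24\pi^2}{(3\sigma/2)^{3/2}},\qquad\rho'(-1+0)=-\frac{12\pi^2}{\sqrt{(1-\sigma)(1+3\sigma)}} .$$

This completes the proof of Theorem 1.

## V. Separatrices and global dynamics

Each nonzero $\sigma$ is treated through a separatrix that lies in an invariant manifold.

| Anisotropy | Fixed point | Manifold | Type |
|---|---|---|---|
| $\sigma<0$ | antiferromagnetic | stationary-spin | real saddle |
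| $0<\sigma<1$ | coalescence | stationary-spin | saddle-center |
| $\sigma=1$ | antiparallel | stationary-spin | degenerate saddle-center |
| $1<\sigma\le3$ | antiparallel | stationary-spin | saddle-center |
| $\sigma>3$ | ferromagnetic | counterbalanced | real saddle |

Section V A states three criteria for chaos. Sections V B–V D verify their hypotheses, and Section V E draws the conclusion about integrals.

### A. Criteria for chaos

Consider a connecting orbit on which $x(t)$ is even and (3.3) tends to $\ddot b+\omega^2b=0$ at both ends. Let $b_+$ be the solution with

$$b_+\sim e^{i\omega t}\quad(t\to+\infty),\qquad b_+\sim\alpha e^{i\omega t}+\beta e^{-i\omega t}\quad(t\to-\infty).$$

The Wronskian is proportional to $x$, so $|\alpha|^2-|\beta|^2=1$. The scattering matrix of the transverse oscillator has singular values $|\alpha|\pm|\beta|$. We say that the orbit *reflects* if $\beta\neq0$.

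If the orbit does not reflect, then $\overline{b_+(-t)}=\bar\alpha\,b_+(t)$, and so $f=|b_+|^2$ is even in $t$.

**Criterion 1** [6,7]. *Suppose that an invariant surface of an analytic system with two degrees of freedom contains an orbit joining two saddle-centers. Suppose that these coincide or are related by a symmetry, and that the orbit reflects. Then their small Lyapunov orbits of equal energy are joined by transverse connecting orbits.*

The reason is that, on a cross-section, the two invariant manifolds are close to a circle and to a noncircular ellipse of the same area.

**Criterion 2.** *At $\sigma=1$, if the loop at the antiparallel point reflects, then the entropy is positive at all energies near $-1$.*

**Criterion 3.** *Consider the ferromagnetic point or the pair of antiferromagnetic points, with semisimple double eigenvalues $\pm\lambda$. Suppose that an invariant manifold of Section III contains an orbit from the first point to itself, or from one point of the pair to the other. Suppose also that the stable and unstable manifolds meet along it transversally within the energy surface. Then the entropy is positive at all nearby energies on one side.*

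Criteria 3 and 2 are proved in Appendices A and B. A smooth flow without fixed points on a closed three-manifold that has positive entropy has a hyperbolic periodic orbit with a transverse homoclinic orbit [8]. There are finitely many critical energies, so both criteria yield such orbits.

### B. Real saddles: $\sigma<0$ and $\sigma>3$

The transversality required in Criterion 3 holds exactly when no nonzero transverse solution decays at both ends of the orbit. We exclude such solutions by a Sturm comparison.

Let $W$ be bounded and bounded away from zero. Suppose that $\phi$ has no zeros, decays like $e^{-\lambda|t|}$, and satisfies

$$\ddot\phi-(\dot W/W)\dot\phi+Q\phi=-r\phi,\qquad r>0 .$$

Let $b=\phi\chi$ solve the same equation with zero on the right, and decay at the same rate. Then

$$\frac{d}{dt}\left(\frac{\phi^2\dot\chi}{W}\right)=\frac{r\phi^2\chi}{W}.$$

Multiply by the bounded function $\chi$ and integrate:

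$$\int\frac{\phi^2}{W}\left(\dot\chi^2+r\chi^2\right)dt=0 .$$

Hence $b=0$.

*The case $\sigma<0$.* Take $\varepsilon=0$ in (3.2). Then $\sigma z^2=-X^2/2$. The quadratic $\sigma y^2=\sigma(1-x^2)+X^2/2$ is negative at $x=-\frac12$ and positive at $x=-1$. So there is an orbit between the two antiferromagnetic points, both at $x=-\frac12$, along which $x<-\frac12$ and $z\neq0$.

At these points the tangential exponent satisfies $\lambda^2=-3\sigma/2$, and $Q=-\lambda^2$. By (3.4) the comparison applies with $W=x$, $\phi=z$ and $r=-\sigma(1-x)^2X/x>0$. Criterion 3 holds.

*The case $\sigma>3$.* Take $\varepsilon=9$ in (3.7). Then

$$\dot\zeta^2=3(\sigma-3)\zeta^2-\tfrac34\sigma(3\sigma-8)\zeta^4 .$$

So $\zeta=\zeta_0\operatorname{sech}\lambda t$, with $\lambda^2=3(\sigma-3)$, is homoclinic to the ferromagnetic point. There $\tilde Q=-\lambda^2$. By (3.9) the comparison applies with $W=c$, $\phi=\zeta$ and $r=\sigma(3-c)^2/c>0$. Criterion 3 holds again.

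### C. The coalescence separatrix: $0<\sigma<1$

Here $0<\varepsilon_c<1$. At $\varepsilon=\varepsilon_c$, Eq. (3.2) gives

$$\dot x^2=\tfrac12(2-\sigma)(x-x_c)^2(\varepsilon_c-X^2).$$

The two coalescence points on the manifold are exchanged by $\mathbf R$. They are saddle-centers, with

$$\lambda^2=\frac{\sigma(1-\sigma)(3-\sigma)}{2-\sigma},\qquad\omega^2=Q(x_c)=\frac{\sigma^2(3-\sigma)^2}{(2-\sigma)^2}.$$

They are joined by two kinds of orbit, which turn at $x_\pm=(-1\pm\sqrt{\varepsilon_c})/2$. We have $-1<x_-<x_c<x_+<0$. We show that at least one kind reflects.

Near $x_c$, Eq. (3.3) has Frobenius solutions $|x-x_c|^{\pm i\omega/\lambda}h_\pm(x)$ with $h_\pm$ holomorphic. For both kinds of orbit, $|b_+|^2$ is therefore a multiple of the same holomorphic germ $f=h_+h_-$.

Suppose that neither kind reflects. Then $f$ is even in $t$ about each turning point, so it is holomorphic in $x$ at $x_\pm$. The only other finite singular point is $x=0$. There $\dot x\neq0$, so all solutions are holomorphic by Section III B. Hence $f$ is entire.

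By (3.6), $f$ is a polynomial of degree $0$ or $\kappa$. But $2<\kappa<3$, so $f$ is constant. Equation (3.5) then forces $V'=0$. This is impossible, because $V$ has a pole at $x=0$.

So one orbit reflects, and its image under $\mathbf R$ reflects and runs in the opposite direction. Criterion 1 gives a transverse heteroclinic cycle between two Lyapunov orbits. Such a cycle contains transverse homoclinic orbits.

### D. The antiparallel separatrix: $1\le\sigma\le3$

Take $\varepsilon=1$ and put $s=-x$. Equation (3.5) keeps its form in the variable $s$, with

$$G=\frac{\dot s^2}{s^2}=\frac{2(1-s)^2[\sigma+(\sigma-2)s]}{s},\qquad V=4+\frac{3\sigma-2}{s}-\frac1{s^2}.$$

The loop leaves the antiparallel point at $s=1$, turns at $s=0$, and returns. At its ends $\lambda^2=4(\sigma-1)$ and $\omega^2=1+3\sigma$. There is now only one kind of orbit, so the preceding argument is not available.

Suppose that the loop does not reflect. Then $f=|b_+|^2$ is holomorphic at $s=0$. For $\sigma>1$ it is also holomorphic at $s=1$, as in Section V C. Its only possible finite singularity is then $s_0=\sigma/(2-\sigma)$, which is absent when $\sigma=2$.

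Write $f=\sum f_ns^n$. A term $G_js^j$ of $G$ and a term $V_{j-2}s^{j-2}$ of $V$ together send $s^n$, under (3.5), to

$$\left(n+\tfrac j2-1\right)\left[G_j\,n(n+j-2)+4V_{j-2}\right]s^{n+j-3}.$$

Hence, for all $n\ge0$,

$$A_nf_n+B_nf_{n+1}-C_nf_{n+2}+D_nf_{n+3}=0,\tag{5.1}$$

$$\begin{aligned}A_n&=n[(\sigma-2)n^2+8],&B_n&=(n+\tfrac12)[(4-\sigma)n(n+1)+6\sigma-4],\\ C_n&=(n+1)[(\sigma+2)n(n+2)+2],&D_n&=\sigma n(n+\tfrac32)(n+3).\end{aligned}$$

With $g_n=(-1)^nf_n$, this reads

$$A_ng_n=B_ng_{n+1}+C_ng_{n+2}+D_ng_{n+3},$$

where $B_n,C_n>0$ and $D_n\ge0$. The row $n=0$ is $B_0g_1+C_0g_2=0$. We obtain a contradiction as soon as we find an index $j\geq1$ with the following property:

> (∗) $A_n>0$ for $1\le n<j$; $g_j\ne0$; and each of $g_{j+1},g_{j+2}$ vanishes or has the sign of $g_j$.

Indeed, backward induction then gives $g_1\neq0$ and $g_1g_2\ge0$, which violates the row $n=0$.

First, $f$ is not a polynomial. It is not constant, because $V'\neq0$. If it had degree $d\ge1$, row $d$ would give $A_d=0$, and (∗) would hold with $j=d$. Three cases remain.

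*The case $2<\sigma\le3$.* All $A_n$ with $n\geq1$ are positive. The exponents of $f$ at $s_0<-1$ are $0,\frac12,1$. The square-root term must be present, since otherwise $f$ would be entire with polynomial growth. Darboux's theorem [9] gives

$$g_n\sim\text{const}\cdot|s_0|^{-n}n^{-3/2}$$

with a nonzero constant. So (∗) holds for large $j$.

*The case $\sigma=2$.* Now $f$ is entire and $A_n=8n$. Also $A_n/B_n\to0$, $C_n/B_n\to2$ and $D_n/B_n\to1$. Put $m_n=\max_{l\ge n}4^l|g_l|$, which is finite and positive. Solving each row for its $B$ term gives

$$m_{n+1}\le o(1)\,m_n+\left(\tfrac9{16}+o(1)\right)m_{n+1}.$$

So $m_{n+1}=o(m_n)$, and hence $m_n=4^n|g_n|$ for large $n$ and $g_{n+1}/g_n\to0$. The recurrence then gives $g_{n+1}/g_n\sim A_n/B_n>0$. Again (∗) holds for large $j$.

*The case $1\le\sigma<2$.* We claim that $f$ is holomorphic off the cut $[s_0,\infty)$ and bounded near $s_0$. We also claim that its jump across the cut is a constant times a positive function $w$.

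On the cut, $G<0$ and $V>0$. In the variable $\int ds/\sqrt{-G}$, the transverse equation is therefore $b''=Vb$, and its positive solutions are convex.

If $\sigma>1$, the jump has exponent $\frac12$ at $s_0$. It is thus a multiple of the product of the even and odd solutions starting at $s_0$. Both are positive on the cut.

If $\sigma=1$, then $s_0=1$ and $s=t^2/(2+t^2)$. The coefficients of (3.3) are $\dot x/x=O(t^{-3})$ and $Q=4+O(t^{-2})$. Its solutions $b_\pm\sim e^{\pm2it}$ keep these asymptotic forms throughout $\operatorname{Re}t\geq0$ [9]. This half-plane covers the cut $s$ plane, and $f=b_+b_-$ is bounded near $s=1$. Evenness of $f$ makes it single-valued across $s<0$.

The two sides of the cut are $t=\pm iv$ with $v>\sqrt2$. Since (3.3) is invariant under $t\to-t$, we have $b_+(iv)=b_-(-iv)\equiv b_0(v)$. This is the solution that decays like $e^{-2v}$, and it is positive by convexity. The solutions $b_-(iv)$ and $b_+(-iv)$ are both asymptotic to $e^{2v}$, so they differ by a multiple of $b_0$. The jump of $f$ is therefore a multiple of $w=b_0^2$. This proves the claim.

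Let $N=\lfloor\kappa\rfloor\ge2$. Then $A_n>0$ for $1\le n<N$, and $A_N\ge0$. By (3.6) and Cauchy's formula,

$$f_n=\gamma\int_{s_0}^\infty w(s)\,s^{-n-1}ds\qquad(n>N).$$

The constant $\gamma$ is real. It is nonzero because $f$ is not a polynomial. Changing the sign of $f$ if necessary, we take $\gamma>0$.

On the cut, $u=1/s$ satisfies $0<u\le u_0=(2-\sigma)/\sigma\le1$. We have

$$B_n-C_nu+D_nu^2=(1-u)(B_n-D_nu)+u(B_n-C_n+D_n).$$

For $n\ge2$ this is positive, because

$$B_n-u_0D_n=2n^3+3(\sigma-1)n^2+(10\sigma-11)n+3\sigma-2>0,$$

$$B_n-C_n+D_n=(2-\sigma)n^3+8(\sigma-1)n+3\sigma-4>0 .$$

Row $N$ of (5.1) therefore gives $A_Nf_N<0$, so $f_N<0$.

Next, $f_{N+1}>f_{N+2}>0$, and

$$C_n-D_n=2n^3+(6-\tfrac32\sigma)n^2+(6-\tfrac52\sigma)n+2>0 .$$

Row $N-1$ then gives $f_{N-1}>0$. Thus $g_{N-1}$, $g_N$ and $g_{N+1}$ have the same sign, and (∗) holds with $j=N-1$.

The loop therefore reflects for all $1\le\sigma\le3$. Criterion 1 applies when $\sigma>1$, and Criterion 2 when $\sigma=1$.

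### E. Absence of further integrals

We now have a transverse homoclinic orbit for every $\sigma\ne0$. It persists when $E$ and $M$ are varied slightly, since the reduced spaces form an analytic family for $|M|<1$.

On a connected regular three-dimensional energy surface that contains such an orbit, every real-analytic integral is constant [10]. An integral $F$ of the reduced system therefore satisfies $dF\wedge dH=0$ on an open set. Likewise, an integral of (1.1) that commutes with $M$ satisfies $dF\wedge dH\wedge dM=0$ on an open set. By analyticity these identities hold everywhere. This completes the proof of Theorem 2.

## VI. Conclusion

The isotropic point is the only integrable member of the family (1.1), in the sense of Theorem 2. The flat density of states, by contrast, survives the loss of integrability. It does so because the anisotropy is quadratic in the spins: order $k$ of the expansion in $\sigma$ is the $k$th derivative of a polynomial of degree $k$.

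Theorem 2 also applies to larger systems. Suppose that a finite lattice splits into three sublattices, so that each site has $k\ge1$ neighbors in each of the other two and none in its own. States that are uniform on each sublattice then evolve by (1.1), with time rescaled by $k$. So the classical nearest-neighbor XXZ model has positive topological entropy for every $\sigma\neq0$ on rings of $3n$ spins, and on three-sublattice periodic kagome and triangular lattices.

The horseshoes found here lie near separatrix energies. We have not shown that chaotic orbits fill a set of positive volume, as the Poincaré sections in [2] suggest.

## Appendix A: Horseshoes near a real saddle

Shadowing of connecting orbits near real saddles goes back to Turaev and Shilnikov, and was developed for equal eigenvalues by Bolotin and Negrini [11]. We give a direct proof of the symmetric case stated in Criterion 3.

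Both appendices use the crossing argument of Kennedy and Yorke [12]. Take finitely many disjoint compact sets $Y_j$ in a cross-section, each with two marked ends. Call a path in $Y_j$ that joins its ends a *crossing*. Suppose that crossings exist. Suppose also that each crossing of $Y_j$ contains, for two prescribed labels $k$, subpaths that the return map sends to crossings of $Y_k$. By induction and compactness, every allowed sequence of labels is followed by an orbit. The return map thus has an invariant set that factors onto a subshift of entropy $\log2$. If the return times are bounded, the flow has positive entropy.

**Directions of arrival and departure.** At the saddle, $\mathbf T$ and the involution fixing the invariant manifold generate the symmetry group of a triangle. Choose linear canonical coordinates $p,q\in\mathbb R^2$ on which this group acts by the same rotations and reflections, and in which the quadratic part of $H$ is $\lambda\,p\cdot q$.

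Let $\Gamma_j$ be the images of the given orbit under powers of $\mathbf T$ and, in the antiferromagnetic case, under $\mathbf R$. They leave each saddle along three mirror lines, in directions $120^\circ$ apart. They arrive along the same three directions or along their opposites. We can therefore fix the sign of $\mu=E-E_0$, where $E_0$ is the saddle energy, so that each arrival direction of $\mu p$ makes an angle of $60^\circ$ with two departure directions of $q$. By $\mathbf R$ symmetry, the same sign works at both antiferromagnetic points.

**Passage near the saddle.** Make a canonical change of coordinates, tangent to the identity, so that the stable manifold is $q=0$ and the unstable manifold is $p=0$. With $\varrho=|p|+|q|$,

$$H-E_0=\lambda\,p\cdot q+O(\varrho|p||q|),\qquad\dot q=\lambda q+O(\varrho|q|),\qquad\dot p=-\lambda p+O(\varrho|p|).$$

Fix a small $r$. During a passage from $|p|=r$ to $|q|=r$ we have $\int\varrho\,dt=O(r)$. So the direction of $q$ changes by $O(r)$, and $|p||q|$ changes by a factor $1+O(r)$.

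**Crossings.** Let $\theta_j$ be the value of $\arg q$ where $\Gamma_j$ leaves through $|q|=r$. Define

$$Y_j=\left\{H=E_0+\mu,\ |q|=r,\ |\arg q-\theta_j|\le\eta,\ |p|\le\frac{6|\mu|}{\lambda r}\right\},$$

with ends $\arg q=\theta_j\pm\eta$. We choose $\eta$ small and then $\mu$ small. Crossings exist, by the implicit function theorem with $p$ parallel to $q$.

Follow a crossing along $\Gamma_j$ to the next section $|p|=r$. It started within $O(\mu)$ of an arc of the unstable manifold. By transversality, $dq/d\theta\neq0$ on the image of that arc at $\Gamma_j$. The two ends of the crossing therefore arrive with nearly opposite directions of $q$, both nearly perpendicular to $p$.

Along the whole path, $\lambda\,p\cdot q=\mu+O(r|p||q|)$. So $q\neq0$, and the angle between $q$ and $\mu p$ is at most $90^\circ+O(r)$. Hence $\arg q$ sweeps through nearly the entire half-circle centered on $\mu p$.

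Where this angle is at most $75^\circ$, we have $|q|\le5|\mu|/(\lambda r)$. After the passage near the saddle, these points have $|p|\le6|\mu|/(\lambda r)$. Their exit directions sweep past both departure directions at $\pm60^\circ$. The image thus contains crossings of two of the sets $Y_k$. The return times are bounded because $|q|\ge\text{const}\cdot|\mu|$ on arrival. This proves Criterion 3.

## Appendix B: The degenerate saddle-center at $\sigma=1$

As for an ordinary saddle-center [13], the return map is approximately a linear map followed by an amplitude-dependent rotation. Here the rotation angle diverges as a power of the amplitude.

Near the antiparallel point, (3.2) gives

$$K-1=-2y^2+\tfrac12z^4+O(y^4+y^2z^2+z^6).$$

The transverse frequency is $2$. The transverse energy is positive, since $K\ge1$ on the counterbalanced manifold.

Choose canonical coordinates $(q,p,v)$, with $v\in\mathbb R^2$, in which $\mathbf E$ reverses $(q,p)$ and $\mathbf{RE}$ reverses $v$. With $I=|v|^2/2$ and some $k>0$,

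$$H+1=-\tfrac12p^2+kq^4+2I+O\!\left(|p|(|q|+|p|)^3+q^6+(q^2+p^2+I)I\right).$$

**Passage near the fixed point.** Work on $H=-1$, in the region $|q|\le r$ with $I>0$ small. There

$$p^2=(2kq^4+4I)(1+O(r)),\qquad\dot q=-p\,(1+O(r)),\qquad\dot I=O(|p|I).$$

So $q$ moves monotonically between the sections $q=\pm r$ with $p$ of fixed sign, and $\log I$ changes by $O(r)$. The vector $v$ turns at the rate $2+O(r)$. Integrating $dq/|\dot q|$, we find that for sufficiently small $I$ it turns through the angle

$$\Theta=(\Theta_0+O(r))\,I^{-1/4},$$

where $\Theta_0>0$ does not depend on $r$.

**Passage around the loop.** Use $v$ as the coordinate on each section. The loop, on which $p$ has a fixed sign near the fixed point, carries the exit section to the entry section by a map $v\mapsto Lv+o(|v|)$. Along its tails $\int(q^2+p^2)\,dt=O(r)$. The singular values of $L$ are therefore $(|\alpha|\pm|\beta|)(1+O(r))$.

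**Crossings.** Since $\beta\ne0$, we can fix $0<\eta<\frac12\log(|\alpha|+|\beta|)$ and then choose $r\ll\eta$. Let $\mathcal J$ be a quarter-circle of directions between the two singular directions of $L$. In the exit section define

$$Y=\{|\log(I/I_0)|\le\eta,\ \arg v\in\mathcal J\},$$

with its two radial edges as ends.

For small $I_0$, the loop changes $\log I$ by less than $-3\eta$ on one end of $Y$ and by more than $3\eta$ on the other. The image of any crossing thus contains a subpath that runs across the annulus $|\log(I/I_0)|\le\eta/2$ from one boundary to the other.

After the passage near the fixed point, this subpath lies in $|\log(I/I_0)|\le\eta$. Its endpoints have turned through the angles

$$(\Theta_0+O(r))\,e^{\mp\eta/8}I_0^{-1/4},$$

whose difference tends to infinity as $I_0\to0$. For small $I_0$, the image therefore crosses two fixed lifts of $Y$ to the universal cover of the annulus.

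Taking these lifts as the two labels, the crossing argument of Appendix A gives positive entropy. All the inequalities are strict and the return times are bounded, so the construction persists at nearby energies. This proves Criterion 2.

## References

[1] K. Nakamura, Y. Nakahara and A. R. Bishop, Phys. Rev. Lett. **54**, 861 (1985).

[2] P. A. Houle and C. L. Henley, *Classical mechanics of a three spin cluster*, arXiv:nlin/0207040 (2002).

[3] P. A. Houle, N. G. Zhang and C. L. Henley, Phys. Rev. B **60**, 15179 (1999).

[4] H.-J. Schmidt, *The classical spin triangle as an integrable system*, arXiv:2109.04841; H.-J. Schmidt and C. Schröder, *Thermodynamics of the classical spin triangle*, arXiv:2201.11401.

[5] J. J. Duistermaat and G. J. Heckman, Invent. Math. **69**, 259 (1982).

[6] L. M. Lerman, Selecta Math. Soviet. **10**, 297 (1991); C. Grotta Ragazzo, Commun. Math. Phys. **166**, 255 (1994).

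[7] K. Yagasaki and S. Yamanaka, SIGMA **15**, 049 (2019), Secs. 2.1 and 3. That paper states the heteroclinic criterion of Sakajo and Yagasaki, and reviews the link between transverse scattering and monodromy due to Morales-Ruiz and Peris.

[8] A. Katok, Publ. Math. IHÉS **51**, 137 (1980). For flows see Z. Lian and L.-S. Young, J. Amer. Math. Soc. **25**, 637 (2012), and Y. Lima and O. Sarig, J. Eur. Math. Soc. **21**, 199 (2019).

[9] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chaps. 7 and 8.

[10] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973), Chap. III.

[11] D. V. Turaev and L. P. Shilnikov, Soviet Math. Dokl. **39**, 165 (1989); S. Bolotin and P. Negrini, Regul. Chaotic Dyn. **18**, 774 (2013).

[12] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[13] A. Mielke, P. Holmes and O. O'Reilly, J. Dyn. Differ. Equ. **4**, 95 (1992).
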